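\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\dv}{div}
\newcommand{\ro}{\varrho}
\newcommand{\te}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ff}{\mathbf f}
\newcommand{\qq}{\mathbf q}
\newcommand{\nn}{\mathbf n}
\newcommand{\JJ}{\mathbf J}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\bfi}{\boldsymbol\varphi}
\newcommand{\St}{\mathbb S}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\pt}{\partial_t}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark concerning the hypotheses}

\title{A short proof of the existence of time-periodic solutions\\
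to the full Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Axmann and Pokorn\'y constructed time-periodic weak
solutions for a compressible heat-conducting fluid with a radiating boundary and
pressure exponent $\gamma>\frac{23}{15}$. We give a self-contained proof with a
smaller approximation scheme and one compactness argument, which needs no Div-Curl
lemma, no Riesz commutators and no oscillation defect measure. Without radiation,
the same proof lowers their exponent from $\frac85$ to $\frac32$. With radiation we
take the outer temperature in $L^2$, and we show that $L^1$ is not enough.

\section{Introduction}

Let a viscous heat-conducting gas fill a bounded domain $\Omega\subset\mathbb R^3$.
Its density $\ro$, velocity $\uu$ and temperature $\te$ obey the balance laws
\begin{gather}
\pt\ro+\dv(\ro\uu)=0,\label{mass}\\
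\pt(\ro\uu)+\dv(\ro\uu\otimes\uu)+\nabla p=\dv\St+\ro\ff,\label{mom}\\
\pt(\ro s)+\dv\Big(\ro s\uu+\frac{\qq}{\te}\Big)=\sigma\ \ge\
\sigma_0:=\frac{\St:\nabla\uu}{\te}-\frac{\qq\cdot\nabla\te}{\te^2},\label{ent}\\
\ddt\int_\Omega\Big(\frac12\ro|\uu|^2+\ro e\Big)
=\int_\Omega\ro\ff\cdot\uu-\int_{\partial\Omega}\qq\cdot\nn.\label{en}
\end{gather}
The force $\ff\in L^\infty(\mathbb R\times\Omega;\mathbb R^3)$ has period $L$ in
time. With constants $a,c_v>0$, the constitutive relations are
\begin{gather*}
p=\ro^\gamma+\ro\te+\frac a3\te^4,\qquad
\ro e=\frac{\ro^\gamma}{\gamma-1}+c_v\ro\te+a\te^4,\qquad
\ro s=\ro\ln\frac{\te^{c_v}}{\ro}+\frac{4a}3\te^3,\\
\St=\mu(\te)\mathbb D+\eta(\te)\dv\uu\,\mathbb I,\qquad
\mathbb D=\nabla\uu+\nabla^T\uu-\tfrac23\dv\uu\,\mathbb I,\qquad
\qq=-\kappa(\te)\nabla\te.
\end{gather*}
The coefficients are continuous on $[0,\infty)$, and for some $c,C>0$
\[
c(1+\te)\le\mu\le C(1+\te),\qquad 0\le\eta\le C(1+\te),\qquad
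c(1+\te^3)\le\kappa\le C(1+\te^3).
\]
On $\partial\Omega$ we prescribe
\[
\uu=\mathbf 0,\qquad \qq\cdot\nn=d(x,\te)(\te-\Theta_0),
\]
where $\Theta_0(x)\ge\underline\Theta>0$, and $d$ is measurable in $x$ and
continuous in $\te\ge0$. The boundary either radiates or does not:
\begin{align}
c(1+\te^3)\le d\le C(1+\te^3),&\qquad\Theta_0\in L^2(\partial\Omega),\tag{R}\label{R}\\
c\le d\le C,&\qquad\Theta_0\in L^1(\partial\Omega).\tag{N}\label{N}
\end{align}

Feireisl, Mucha, Novotn\'y and Pokorn\'y \cite{FMNP} obtained periodic solutions for
large data when $\gamma=\frac53$ and there is no radiation. Axmann and Pokorn\'y
\cite{AP} extended their construction to $\gamma>\frac{23}{15}$ with radiation and to
$\gamma>\frac85$ without it. The later work \cite{FGS} on the Dirichlet problem starts
from the same construction, and we know of no other. In the form given in \cite{AP} it
has five parameters and five limit passages. It regularizes the energy equation
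elliptically in time, alters the heat conductivity and the inertia, and uses a
Galerkin method in both time and space. Compactness comes from the Div-Curl lemma, two
commutator lemmas for the Riesz transform, and the oscillation defect measure.

Three changes remove these ingredients.
\begin{enumerate}
\item We replace $\pt$ by $\pt+\ep$ in every balance law and return all artificial
dissipation to the fluid as heat. The fixed point argument then closes without any
entropy estimate. Three parameters remain, and one proposition removes each in turn.
\item We first prove $\int\ro_n|\uu_n-\uu|^2\to0$. The convective part of the effective
viscous flux identity then vanishes by the continuity equation. The viscous part is
an integration by parts.
\item Periodicity reduces the compactness of the density to the single inequality
\eqref{key}. We do not need to know beforehand that the limit density is renormalized.
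\end{enumerate}

Several ideas are borrowed. The three approximation levels and the monotonicity
argument for the temperature are those of \cite{FN}. The damped continuity equation and
the control of the energy by its mean come from \cite{FMNP,AP}, and the trace bound in
\eqref{trace} from \cite{AP}. Transport by the total mass flux is a feature of
Brenner's model \cite{FV}. A small power of $\ro$ is used in the pressure estimate as
in \cite{FGS}. The effective flux method is due to Lions \cite{Li}, and its use with
truncations to Feireisl \cite{Fe}; as in \cite{LZ}, we measure oscillations from the
weak limit of the truncation. A splitting of the velocity into a smooth part and a
remainder is used for the effective flux in \cite{CMZ}.

Section 2 states the theorem and proves the a-priori bounds. Section 3 constructs
approximate solutions, and Section 4 passes to the limit. The Appendix concerns the
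hypothesis on $\Theta_0$ and is not used in the proof.

\subsection{Definition of the solution}

Put $S^1=\mathbb R/L\mathbb Z$, $Q=S^1\times\Omega$ and
$\partial Q=S^1\times\partial\Omega$. We write $L^r(X)$ for $L^r(S^1;X(\Omega))$,
$\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\{g\}$ for the mean of $g$ over
$\Omega$.

Following \cite{AP}, a \emph{time-periodic variational entropy solution} is a triple
with $\ro\ge0$, $\te>0$ a.e.,
\begin{equation}\label{reg}
\ro\in L^\infty(L^\gamma),\quad\uu\in L^2(H^1_0),\quad\te\in L^\infty(L^4),\quad
\te^{3/2},\ \ln\te\in L^2(H^1),
\end{equation}
which has the following properties. Equations \eqref{mom} and \eqref{en} hold in
distributions. The identity
\begin{equation}\label{ren}
\pt b(\ro)+\dv(b(\ro)\uu)+(\ro b'(\ro)-b(\ro))\dv\uu=0
\end{equation}
holds with test functions in $C^\infty(\overline Q)$, for $b(z)=z$ and for all
$b\in C^1[0,\infty)$ with compactly supported derivative.\footnote{It then holds for
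every $b\in C^1[0,\infty)$ for which its terms are integrable. Replace $b(z)$ by
$zb(j)/j$ for $z\ge j$, and let $j\to\infty$ along a sequence such that
$|b(j)|/j\le C+|b(z)|/z$ for all $z\ge j$. Dominated convergence applies.} Finally, for
$0\le\psi\in C^\infty(\overline Q)$,
\begin{equation}\label{went}
\int_Q\Big(\sigma_0\psi+\ro s\,\pt\psi+(\ro s\uu-\kappa\nabla\ln\te)\cdot\nabla\psi\Big)
\le\int_{\partial Q}d\Big(1-\frac{\Theta_0}{\te}\Big)\psi.
\end{equation}
The gap in \eqref{went} is a non-negative measure on $\overline Q$. Adding it to
$\sigma_0$ gives the measure $\sigma$ in \eqref{ent}.

The norms in \eqref{reg} control $\te$ in
\begin{equation}\label{trace}
L^{17/3}(Q),\qquad L^{13/3}(\partial Q),\qquad L^3(S^1;L^6(\partial\Omega)).
\end{equation}
Indeed, $\int_\Omega\te^{17/3}\le\|\te\|_9^3\|\te\|_4^{8/3}$, next
$\int_{\partial\Omega}\te^{13/3}\le C\int_\Omega(\te^{13/3}+\te^{17/6}|\nabla\te^{3/2}|)$,
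and functions in $H^1(\Omega)$ have traces in $L^4(\partial\Omega)$.

Besides textbook results (linear parabolic theory, Calder\'on--Zygmund estimates, the
Aubin--Lions--Simon lemma, Schaefer's fixed point theorem), we use two linear facts.

\medskip\noindent
\emph{The Bogovskii operator} (\cite{GHH}, \cite[Chapter 10]{FN}). There is a linear
operator $\BB$ on functions of zero mean such that $\dv\BB g=g$ and, for $1<q<\infty$,
\[
\|\BB g\|_{W^{1,q}_0}\le C_q\|g\|_q,\qquad\|\BB g\|_q\le C_q\|g\|_{(W^{1,q'})^*}.
\]

\noindent
\emph{The DiPerna--Lions lemma} (\cite{DL}, \cite[Chapter 10]{FN}). Let
$0\le r\in L^2(Q)$, $\uu\in L^2(H^1_0)$ and $h\in L^1(Q)$ satisfy $\pt r+\dv(r\uu)=h$
with test functions in $C^\infty(\overline Q)$. Then $r$ satisfies \eqref{ren} with
right-hand side $b'(r)h$, for every $b\in C^1[0,\infty)$ with bounded derivative. When
$h=0$, dominated convergence extends this to the functions $z^\omega$ $(0<\omega<1)$,
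$z\ln z$ and the truncations used below.

\section{Main result and a-priori bounds}

\subsection{Main result}

\begin{thm}\label{main}
Let $\Omega\subset\mathbb R^3$ be a bounded domain of class $C^{2+\nu}$, and let $M_0>0$.
Suppose that
\[
\gamma>\tfrac{23}{15}\ \text{ and \eqref{R} holds},\qquad\text{or}\qquad
\gamma>\tfrac32\ \text{ and \eqref{N} holds}.
\]
Then there is a time-periodic variational entropy solution with $\int_\Omega\ro=M_0$.
\end{thm}

\begin{rem}
In the arXiv version of \cite{AP}, the references to the two boundary conditions are
interchanged in the statements of Theorems 1 and 2. Our range of $\gamma$ covers both
theorems under either reading. That paper lists only $\Theta_0\in L^1$ in both cases.
With radiation, however, its energy estimate absorbs $\int\te^3\Theta_0$ into
$\int\te^4$, which requires $\Theta_0\in L^4$. Our assumption $\Theta_0\in L^2$ is
weaker than that. Some such assumption is necessary: the Appendix gives
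$\Theta_0\in L^1$ for which the radiative problem has no solution.
\end{rem}

\subsection{The regularized system}

We prove the bounds directly for the system that will be solved. Let
$\ep\in[0,1]$, $\delta\in(0,1]$, $\Gamma=\gamma+16$, $m=M_0/|\Omega|$, and set
\begin{gather*}
\pi=\ro^\gamma+\delta\ro^\Gamma,\qquad
P=\frac{\ro^\gamma}{\gamma-1}+\frac{\delta\ro^\Gamma}{\Gamma-1},\qquad
p_\delta=p+\delta\ro^\Gamma,\qquad\JJ=\ro\uu-\ep\nabla\ro,\\
U=c_v\ro\te+a\te^4,\qquad
\Sigma=c_v\ro\ln\te+\frac{4a}3\te^3=\ro s+\ro\ln\ro,\qquad
\Theta=\min\{\Theta_0,\underline\Theta/\ep\},\\
E(t)=\int_\Omega\Big(\frac12\ro|\uu|^2+P+U\Big),\qquad E_0=|\Omega|\big(P(m)+c_vm\big),
\end{gather*}
with $\Theta=\Theta_0$ if $\ep=0$. An \emph{$(\ep,\delta)$-solution} is a triple of class
\eqref{reg} and mass $M_0$, with $E\in L^\infty(S^1)$, $\ro\in L^{\Gamma+1}(Q)$ and
$\ep\nabla\ro\in L^2(Q)$, such that
\begin{gather}
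(\pt+\ep)\ro+\dv\JJ=\ep m,\label{C}\\
(\pt+\ep)(\ro\uu)+\dv(\uu\otimes\JJ)+\nabla p_\delta=\dv\St+\ro\ff,\label{M}\\
(\pt+\ep)\Sigma+\dv\Big(c_v\JJ\ln\te+\frac{4a}3\te^3\uu-\kappa\nabla\ln\te\Big)
+\ro\dv\uu\ge\sigma_0,\label{S}\\
E'+\ep E+\int_{\partial\Omega}d(\te-\Theta)=\int_\Omega\ro\ff\cdot\uu+\ep E_0,\label{E}\\
\int_Q\ro\dv\uu\le0,\qquad 2\ep\int_Q|\nabla\ro|^2\le-\int_Q\ro^2\dv\uu.\label{I}
\end{gather}
Here $\dv(\uu\otimes\JJ)=\sum_j\partial_j(J_j\uu)$. In \eqref{C} and \eqref{S} the test
functions belong to $C^\infty(\overline Q)$, and the normal fluxes are $0$ and
$d(1-\Theta/\te)$, as in \eqref{went}. By mollification, \eqref{M} may be tested with any
$\bfi\in L^\infty(W^{1,\Gamma}_0)$ such that $\nabla\bfi\in L^{\Gamma+1}(Q)$ and
$\pt\bfi\in L^2(Q)$.

If $\ep=0$, the DiPerna--Lions lemma gives \eqref{ren}. The choice $b=z\ln z$ then turns
\eqref{S} into \eqref{went}.

\subsection{A-priori bounds}

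In this section the constants implied by $\ls$ depend only on the data of
Theorem~\ref{main}. We compare the four finite numbers
\begin{align*}
\EE&=1+\|E\|_{L^\infty(S^1)},&D&=1+\int_Q\sigma_0+\int_{\partial Q}\frac{d\Theta}\te,\\
W&=1+\int_Q\ro|\uu|,&B&=1+\int_{\partial Q}d\te+\ep\int_{S^1}E.
\end{align*}

\subsubsection{Energy estimates}

The following lemma does not use the momentum equation.

\begin{lem}\label{energy}
Every $(\ep,\delta)$-solution satisfies
\begin{gather}
\int_Q\Big(|\nabla\uu|^2+|\nabla\te|^2+|\nabla\te^{3/2}|^2+|\nabla\ln\te|^2\Big)
\ls D\ls B\ls W\ls\EE^{1/2},\label{e1}\\
\EE\ls1+\int_{S^1}E\ls1+\int_Q\big(\ro|\uu|^2+\pi+\te^4\big),\label{e2}\\
\int_Q\te^4\ls\EE^{3/4}\Big(D^{1/2}+\int_{\partial Q}\te\Big).\label{e3}
\end{gather}
If $\ep=0$, then $D\ls B^{3/4}$ under \eqref{R} and $D\ls1$ under \eqref{N}.
\end{lem}

\begin{proof}
The first inequality in \eqref{e1} follows from the lower bounds on $\mu$ and $\kappa$,
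since $\mathbb D:\nabla\uu=\frac12|\mathbb D|^2$ and
$\int_\Omega\mathbb D:\nabla\uu\ge\int_\Omega|\nabla\uu|^2$. The last one is the
Cauchy--Schwarz inequality. Test \eqref{S} with $1$ and use \eqref{I} and $\Sigma\ls1+U$:
\[
D\ls1+\int_{\partial Q}d+\ep\int_{S^1}E.
\]
Here $\int_{\partial Q}d\ls B^{3/4}$ under \eqref{R} and $\int_{\partial Q}d\ls1$ under
\eqref{N}. This gives $D\ls B$ and the last assertion of the lemma.

We claim that $\int_{\partial Q}d\Theta\le\alpha B+C_\alpha$ for each $\alpha>0$. This is
clear under \eqref{N}. Under \eqref{R}, split $\Theta_0$ into a bounded part and a part
that is small in $L^2$. For the first use $\int_{\partial Q}d\ls B^{3/4}$. For the second
use the trace and Poincar\'e inequalities for $\te^{3/2}$, which give
$\int_{S^1}\|d\|_{L^2(\partial\Omega)}\ls D+\int_{\partial Q}d\ls B$.

Integrating \eqref{E} over $S^1$ now yields $B+\int_{\partial Q}d\Theta\ls W$. By
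\eqref{E} again, $\int_{S^1}|E'|\ls W\ls\EE^{1/2}$. This proves \eqref{e2}, because
$\ro\te\le1+\ro^\gamma+\te^4$. Finally, $\|\te\|_4^4\ls\EE^{3/4}\|\te\|_4$, and
Poincar\'e's inequality gives \eqref{e3}.
\end{proof}

\subsubsection{Pressure estimates}

\begin{prop}\label{bounds}
There is $\omega\in(0,1)$ such that all $(\ep,\delta)$-solutions satisfy
\[
\EE+\int_Q\pi\ro^\omega\le C\quad\text{if }\ep=0,\qquad\qquad
\EE+\int_Q\pi\ro\le C(\delta)\quad\text{if }\ep>0.
\]
\end{prop}

\begin{proof}
For $g=\ro^\omega$ or $g=\ro$, test \eqref{M} with $\bfi=\BB[g-\{g\}]$:
\begin{equation}\label{bog}
\int_Qp_\delta\,(g-\{g\})=\int_Q\Big(\St:\nabla\bfi-\ro\uu\cdot(\pt\bfi-\ep\bfi)
-\uu\cdot(\JJ\cdot\nabla)\bfi-\ro\ff\cdot\bfi\Big).
\end{equation}
Note that $\|\St\|_{L^2(L^{4/3})}\ls\EE^{1/4}D^{1/2}$.

\medskip\noindent\emph{The case $\ep=0$.} Define
\[
\frac1\ell=\frac23-\omega,\qquad\beta=\frac{1/3+\omega}{\gamma-1}.
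\]
Choose $0<\omega\le\frac1{12}$ so small that $\ell\le\gamma$, and that $\beta<\frac58$ under
\eqref{R} and $\beta<\frac23$ under \eqref{N}. The hypotheses on $\gamma$ say exactly that
this is possible. Interpolation with the mass gives
\begin{equation}\label{interp}
\|\ro\|_{3/2}\ls\|\ro\|_\ell\ls\Big(\int_\Omega\ro^\gamma\Big)^\beta\ls\EE^\beta.
\end{equation}
Take $g=\ro^\omega$, so that $\|g\|_{1/\omega}=M_0^\omega$. With
$\frac1q=\frac16+\omega$, equation \eqref{ren} bounds $\pt g$ in $(W^{1,q'})^*$ by
$C\|\nabla\uu\|_2$. Hence
\[
\|\bfi\|_\infty+\|\nabla\bfi\|_{1/\omega}\ls1,\qquad\|\pt\bfi\|_q\ls\|\nabla\uu\|_2.
\]
By H\"older's inequality and \eqref{interp}, both $\int_Q\ro|\uu|^2$ and the right-hand side
of \eqref{bog} are $\ls\EE^\beta D+\EE^{1/4}D^{1/2}$.

On the left-hand side, $\{g\}\le m^\omega$ implies
$(\pi+\ro\te)(g-\{g\})\ge\frac12\pi g-C(1+\te)$. From the radiation pressure we may
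subtract a constant:
\[
\Big|\int_\Omega\te^4(g-\{g\})\Big|=\Big|\int_\Omega(\te^4-\{\te\}^4)(g-\{g\})\Big|
\ls\|\te\|_4^3\,\|\te-\{\te\}\|_6\,\|g\|_{12}\ls\EE^{3/4}\|\nabla\te\|_2.
\]
Together with \eqref{e2} and \eqref{e3}, this gives
\begin{equation}\label{close}
\int_Q\pi\ro^\omega\ls\EE^\beta D+\EE^{3/4}D^{1/2},\qquad
\EE\ls\EE^\beta D+\EE^{3/4}\Big(D^{1/2}+\int_{\partial Q}\te\Big).
\end{equation}

Under \eqref{R} we have $D\ls B^{3/4}\ls\EE^{3/8}$ and
$\int_{\partial Q}\te\ls B^{1/4}\ls\EE^{1/8}$. Thus $\EE\ls\EE^{\beta+3/8}+\EE^{15/16}$, and
both exponents are less than $1$.

Under \eqref{N} we have $D\ls1$, so $\int_Q\ro^\gamma\ls\EE^{3/4}$ by \eqref{close}. Since
$\|\ro\|_{6/5}^2\le M_0\|\ro\|_{3/2}$, \eqref{interp} and Jensen's inequality give
\[
\int_{\partial Q}\te\ls W\ls1+\|\ro\|_{L^2(L^{6/5})}
\ls1+\Big(\int_Q\ro^\gamma\Big)^{\beta/2}\ls\EE^{3\beta/8}.
\]
Thus $\EE\ls\EE^{3/4+3\beta/8}$, and the exponent is again less than $1$.

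\medskip\noindent\emph{The case $\ep>0$.} Put
$R=1+\|\ro\|_{L^\infty(L^\Gamma)}\le C(\delta)\EE^{1/\Gamma}$. From $D\ls W\ls RD^{1/2}$ we
get $D\ls W\ls R^2$. Hence $\int_Q\ro|\uu|^2\ls R^3$ and $\int_Q\te^4\ls\EE^{3/4}R^2$. Take
$g=\ro$. By \eqref{I} and \eqref{C},
\[
\|\JJ\|_{L^2(Q)}+\|\pt\bfi\|_{L^2(Q)}\ls RD^{1/2},\qquad\|\nabla\bfi\|_\Gamma\ls R.
\]
So the right-hand side of \eqref{bog} is $\ls R^2D+\EE^{1/4}RD^{1/2}$. On the left,
$p_\delta(\ro-m)\ge\frac12\pi\ro-C(1+\te^4)$. With \eqref{e2} we obtain
$\EE+\int_Q\pi\ro\ls\EE^{3/4}R^4\le C(\delta)\EE^{3/4+4/\Gamma}$, and $\Gamma>16$.
\end{proof}

\section{Approximation}

\subsection{Approximation scheme}

Fix $\ep,\delta\in(0,1]$. Choose increasing finite-dimensional spaces
$X_N\subset C_c^\infty(\Omega;\mathbb R^3)$ whose union is $C^1$-dense in
$C_c^\infty(\Omega;\mathbb R^3)$. We look for $\uu$ with values in $X_N$ and test \eqref{M}
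only with $X_N$. We solve \eqref{C} with $\partial_\nn\ro=0$. The temperature is determined by
\begin{equation}\label{heat}
(\pt+\ep)U+\dv\big(c_v\te\JJ+a\te^4\uu-\kappa\nabla\te\big)
=\St:\nabla\uu-\Big(\ro\te+\frac a3\te^4\Big)\dv\uu+\ep H,
\end{equation}
with $\kappa\,\partial_\nn\te=d(\Theta-\te)$ on $\partial Q$. The source
\[
H=c_vm+\frac m2|\uu|^2+P''(\ro)|\nabla\ro|^2+\big[P(m)-P(\ro)-P'(\ro)(m-\ro)\big]\ \ge\ c_vm
\]
is a constant plus the artificial dissipation in \eqref{kin} and \eqref{pot} below.

\subsection{Existence of approximate solutions}

\begin{lem}\label{galerkin}
For every $N$ there is a triple with $\uu\in H^1(S^1;X_N)$ that has all the properties of an
$(\ep,\delta)$-solution, except that \eqref{M} is tested only with $X_N$. It satisfies
$\EE+\int_Q\ro^{\Gamma+1}\le C(\ep,\delta)$.
\end{lem}

\begin{proof}
In Steps 1--4 the constants may depend on $N$, $\ep$ and $\delta$.

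\medskip\noindent\emph{Step 1: the density.} Let $\vv\in C(S^1;X_N)$, and consider \eqref{C}
with $\JJ=\ro\vv-\ep\nabla\ro$. The period map of this linear parabolic equation preserves
positivity and contracts $L^1$ distances by the factor $\mathrm e^{-\ep L}$. So there is
exactly one periodic solution, and it has mass $M_0$. Parabolic regularity bounds $\pt\ro$
and $\nabla^2\ro$ in every $L^q(Q)$, $q<\infty$, in terms of the norm of $\vv$. By
compactness and uniqueness, $\ro$ and $\nabla\ro$ depend continuously on $\vv$ in the uniform
norm. Comparison over one period with a function of $t$ alone gives
\begin{equation}\label{low}
\ro\ge\ep mL\exp\Big(-\ep L-\int_{S^1}\|\dv\vv\|_\infty\Big).
\end{equation}

\noindent\emph{Step 2: the map.} Let
$(\vv,V)\in\mathcal Y=C(S^1;X_N)\times L^2(H^{3/4})$. Take $\ro,\JJ$ from Step 1, and define
$\te\ge0$ by $c_v\ro\te+a\te^4=\max\{V,0\}$. The growth of $\kappa$ makes
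\[
A=\frac{\kappa(\te)}{c_v\ro+4a\te^3}
\]
bounded above and away from zero. Put $\FF=c_v\te(\JJ+A\nabla\ro)+a\te^4\vv$, and let $h$ be
the right-hand side of \eqref{heat} evaluated at $(\ro,\vv,\te)$. On bounded sets of $\vv$,
\begin{equation}\label{lin}
|\FF|+|h|\le C(1+|V|),\qquad|d(x,\te)(\Theta-\te)|\le C(1+|V|).
\end{equation}
Define $\mathcal T(\vv,V)=(\uu,U)$ as the periodic solution of the linear problems
\begin{gather}
(\pt+\ep)(\ro\uu)+\dv(\uu\otimes\JJ)-\dv\St(\te,\nabla\uu)=\ro\ff-\nabla p_\delta(\ro,\te)
\quad\text{in }X_N^*,\label{l1}\\
(\pt+\ep)U-\dv(A\nabla U-\FF)=h,\qquad(A\nabla U-\FF)\cdot\nn=d(x,\te)(\Theta-\te).\label{l2}
\end{gather}
By \eqref{C}, the left-hand side of \eqref{l1} tested with $\uu$ equals
\begin{equation}\label{kin}
\Big(\ddt+\ep\Big)\int_\Omega\frac12\ro|\uu|^2+K,\qquad
K:=\int_\Omega\Big(\frac{\ep m}2|\uu|^2+\St:\nabla\uu\Big).
\end{equation}
Thus both problems are coercive, and their period maps are contractions. They have unique
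periodic solutions $\uu\in H^1(S^1;X_N)$ and $U\in L^2(H^1)$, with $\pt U\in L^2((H^1)^*)$.
These norms are bounded on bounded subsets of $\mathcal Y$, so $\mathcal T$ is compact by the
Aubin--Lions lemma. If the arguments converge in $\mathcal Y$, then $A$ converges boundedly
in measure, and the data converge in $L^2$ by \eqref{lin}. Uniqueness then shows that
$\mathcal T$ is continuous.

\medskip\noindent\emph{Step 3: a fixed point.} Let $(\uu,U)=\lambda\mathcal T(\uu,U)$ with
$0\le\lambda\le1$. Where $U<0$ we have $\te=0$, hence $\FF=0$, $h\ge0$ and
$d(\Theta-\te)\ge0$. Testing with $\min\{U,0\}$ gives $U\ge0$. Multiplying \eqref{C} by
$P'(\ro)$ gives
\begin{equation}\label{pot}
\Big(\ddt+\ep\Big)\int_\Omega P+\int_\Omega\pi\dv\uu
+\ep\int_\Omega\Big(H-\frac m2|\uu|^2\Big)=\ep E_0.
\end{equation}
Add $\lambda$ times \eqref{pot}, the equation for $\uu$ tested with $\uu$, and the equation
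for $U$ tested with $1$. For $E_\lambda=\int_\Omega(\frac12\ro|\uu|^2+\lambda P+U)$ we get
\begin{equation}\label{Elam}
E_\lambda'+\ep E_\lambda+(1-\lambda)K
=\lambda\Big(\int_\Omega\ro\ff\cdot\uu+\int_{\partial\Omega}d(\Theta-\te)+\ep E_0\Big).
\end{equation}
Since $\Theta$ is bounded, $d(\Theta-\te)\le C$. The right-hand side is therefore at most
$C(1+E_\lambda^{1/2})$, and periodicity gives $E_\lambda\le C$.

In particular $\lambda\int_\Omega p_\delta\le C$. All norms on $X_N$ are equivalent, so
\eqref{kin} gives $\int_{S^1}K\le C\int_{S^1}\|\uu\|_2$. Hence $\uu$ is bounded in
$L^2(S^1;X_N)$. By \eqref{low} and $E_\lambda\le C$, it is bounded in $C(S^1;X_N)$. Next, test
the equation for $U$ with $U$. By \eqref{lin} and $d(\Theta-\te)\le C$,
\[
\int_Q|\nabla U|^2\le C\int_Q(1+U^2).
\]
As $\|U\|_1\le C$ and $\|U\|_2^2\le\alpha\|\nabla U\|_2^2+C_\alpha\|U\|_1^2$ for every
$\alpha>0$, $U$ is bounded in $L^2(H^1)$. Schaefer's theorem gives a fixed point. For it
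$A(\nabla U-c_v\te\nabla\ro)=\kappa\nabla\te$, so \eqref{heat} holds. Identity \eqref{Elam}
with $\lambda=1$ is \eqref{E}.

\medskip\noindent\emph{Step 4: the entropy.} Let $G$ be bounded and Lipschitz on $[0,\infty)$,
and let $G_1'=G$ and $G_4'=4a\te^3G$. Multiply \eqref{heat} by $G(\te)$ and use \eqref{C}:
\begin{multline}\label{G}
\pt(c_v\ro G_1+G_4)+\dv(c_vG_1\JJ+G_4\uu-G\kappa\nabla\te)+G'\kappa|\nabla\te|^2
+\Big[\Big(\ro\te+\frac{4a}3\te^4\Big)G-G_4\Big]\dv\uu\\
=G\,\St:\nabla\uu+\ep G\,(H-c_vm\te-a\te^4)+\ep c_v(m-\ro)G_1,
\end{multline}
with normal flux $Gd(\te-\Theta)$. Here $\te$ is a smooth Lipschitz function of $(\ro,U)$, so
$G(\te)\in L^2(H^1)$, and the chain rule in time is justified by mollifying $U$ in $t$.

First take $G=(\tau-\te)_+$ with $0<\tau\le\min\{1,\underline\Theta\}$, and let $G_1,G_4$
vanish for $\te\ge\tau$. Then $G'\le0$, $Gd(\te-\Theta)\le0$ and
$\te G+|G_1|+|G_4|\le C\tau G$. Integration of \eqref{G} over $Q$ gives
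$(\ep c_vm-C\tau)\int_QG\le0$. Hence $\te\ge\tau$ for small $\tau$.

We may now take $G=1/\te$, $G_1=\ln\te$ and $G_4=\frac{4a}3\te^3$. The square bracket in
\eqref{G} equals $\ro$. Since $H\ge c_vm$ and $\te^{-1}-1+\ln\te\ge0$, the right-hand side is
at least $\St:\nabla\uu/\te-\ep\Sigma$. This proves \eqref{S}, and \eqref{reg} follows.

\medskip\noindent\emph{Step 5: bounds independent of $N$.} For convex
$b\in C^2(0,\infty)$, equation \eqref{C} gives
\[
\int_Q\Big((\ro b'(\ro)-b(\ro))\dv\uu+\ep b''(\ro)|\nabla\ro|^2\Big)
=\ep\int_Q(m-\ro)\big(b'(\ro)-b'(m)\big)\le0.
\]
The choices $b=z\ln z$ and $b=z^2$ give \eqref{I}. So Lemma~\ref{energy} applies, and
$\ep\EE\ls B\ls\EE^{1/2}$. This bounds $\EE$ and $D$. The choice $b=z^{\Gamma/2}$ then bounds
$\ro^{\Gamma/4}$ in $L^2(H^1)$. Finally,
$\int_\Omega\ro^{7\Gamma/6}\le\|\ro^{\Gamma/4}\|_6^2\|\ro\|_\Gamma^{2\Gamma/3}$ and
$7\Gamma/6\ge\Gamma+1$.
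\end{proof}

\section{Limit passages}

Theorem~\ref{main} follows from Lemma~\ref{galerkin} by applying the three parts of the next
proposition in turn.

\begin{prop}\label{limit}
Each of the following sequences $(\ro_n,\uu_n,\te_n)$ has a subsequence with the stated limit.
\begin{enumerate}
\item[\rm(I)] Solutions from Lemma~\ref{galerkin}, with $N\to\infty$ and $\ep,\delta$ fixed,
tend to an $(\ep,\delta)$-solution.
\item[\rm(II)] $(\ep_n,\delta)$-solutions with $\ep_n\to0^+$ tend to a $(0,\delta)$-solution.
\item[\rm(III)] $(0,\delta_n)$-solutions with $\delta_n\to0^+$ tend to a variational entropy
solution of mass $M_0$.
\end{enumerate}
\end{prop}

We pass to subsequences without comment. By Lemmas~\ref{energy} and~\ref{galerkin} and
Proposition~\ref{bounds}, the numbers $\EE$, $D$, $B$ and $\int_Q\pi(\ro_n)\ro_n^\omega$ are
bounded. So are all the norms in \eqref{reg} and \eqref{trace}; for $\ln\te_n$ use
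$\ln^2\te\le\te+1/\te$ on $\partial Q$ and Poincar\'e's inequality. In (I) and (II), $\ro_n$ is
also bounded in $L^\infty(L^\Gamma)\cap L^{\Gamma+1}(Q)$, and $\sqrt\ep\,\nabla\ro_n$ is bounded
in $L^2(Q)$ by \eqref{I}. Let $(\ro,\uu,\te)$ be the weak limit. By concavity, $\ln\te$ is at
least the weak limit of $\ln\te_n$. Hence $\te>0$ a.e.\ and $\ln\te\in L^2(L^6)$.

\subsection{Strong convergence of velocity and temperature}

Call a sequence $a_n$ \emph{slow} if it is bounded in $L^2(L^q)$ for some $q>\frac65$, and the
functions $t\mapsto\int_\Omega a_n\varphi$ are precompact in $L^2(S^1)$ for each
$\varphi\in C_c^\infty(\Omega)$. The following is a variant of \cite[Lemma 5.1]{Li}.

\begin{lem}\label{product}
If $a_n$ is slow and $b_n\weak0$ in $L^2(H^1)$, then $\int_Qa_nb_n\to0$.
\end{lem}

\begin{proof}
By density, the precompactness holds for all $\varphi\in L^{q'}$. Let $\Pi_j$ be the projection
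onto the first $j$ vectors of an orthonormal basis of $H^1$. Then $\int_Qa_n\Pi_jb_n\to0$ for
fixed $j$. The embedding $H^1\subset L^{q'}$ is compact, so the norm of
$\mathrm{Id}-\Pi_j:H^1\to L^{q'}$ tends to zero.
\end{proof}

Suppose that $a_n$ is bounded in $L^2(L^q)$, $q>\frac65$, and that $\pt a_n+\dv\FF_n\ge h_n$ with
$\FF_n,h_n$ bounded in $L^1(Q)$. Then $a_n$ is slow. Indeed, for $\varphi\ge0$ the negative
variation of $\int_\Omega a_n\varphi$ is bounded, and by periodicity so is its total variation.

Consequently $\ro_n$ and $\ro_n\uu_n$ are slow; in (I) we use the density of $\bigcup X_N$. So is
$\ro_ng$ for any fixed $g\in L^2(L^6)$, by approximating $g$ with sums of smooth products
$\psi(t)\varphi(x)$. The sequence $\Sigma(\ro_n,\te_n)$ is slow as well. In (I) and (II) this
follows from \eqref{S}. In (III), $\ro_ns(\ro_n,\te_n)$ is slow by \eqref{went}, and
$\ro_n\ln\ro_n$ is approximated in $L^\infty(L^1)$, uniformly in $n$, by the slow sequences
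$b(\ro_n)$ of \eqref{ren}.

Two applications of Lemma~\ref{product} now give
\begin{gather}
\int_Q\ro_n|\uu_n-\uu|^2=\int_Q(\ro_n\uu_n-\ro_n\uu)\cdot(\uu_n-\uu)\to0,\label{kinconv}\\
\frac{4a}3\int_Q|\te_n-\te|^4\le\int_Q\big(\Sigma(\ro_n,\te_n)-\Sigma(\ro_n,\te)\big)(\te_n-\te)\to0.
\nonumber
\end{gather}
By \eqref{trace} and the inequality $\|v\|_{L^2(\partial\Omega)}^2\le C\|v\|_2\|v\|_{H^1}$,
\begin{equation}\label{teconv}
\te_n\to\te\quad\text{in }L^5(Q),\text{ in }L^4(\partial Q),\text{ and a.e.\ on both sets.}
\end{equation}
From now on let $q=2$ in (I) and (II), and fix $q\in(\frac65,\frac{6\gamma}{6+\gamma})$ in (III).
By \eqref{kinconv}, $\ro_n(\uu_n-\uu)\to0$ in $L^2(L^1)$. Interpolation and H\"older's inequality
give
\begin{equation}\label{uconv}
\ro_n(\uu_n-\uu)\to0\ \text{ in }L^2(L^q),\qquad
\|\ro_ng\|_{L^2(L^q)}\le C\|g\|_{L^2(L^6)}\ \text{ for all }g.
\end{equation}

\subsection{Effective viscous flux identity}

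In (I), Lemma~\ref{product} with $a_n=b_n=\ro_n-\ro$ already gives $\ro_n\to\ro$ in $L^2(Q)$. In
the other two cases define, for a fixed integer $k\ge1$,
\[
\begin{array}{llll}
\text{(II)}&T_n=\ro_n,&\FF_n=\JJ_n,&h_n=\ep_n(m-\ro_n),\\[2pt]
\text{(III)}&T_n=\min\{\ro_n,k\},&\FF_n=T_n\uu_n,&h_n=k\,1_{\{\ro_n\ge k\}}\dv\uu_n.
\end{array}
\]
Then $\pt T_n+\dv\FF_n=h_n$ on $S^1\times\mathbb R^3$, all functions being extended by zero. Let
$r$ and $h$ be the weak limits of $T_n$ and $h_n$. By \eqref{uconv},
\begin{equation}\label{req}
\pt r+\dv(r\uu)=h.
\end{equation}

\begin{lem}\label{flux}
Let $p_n$ be the pressure $p_\delta$ of the $n$-th solution, and let
$\zeta=\frac43\mu(\te)+\eta(\te)$. Then
\[
\int_Q\psi\,(p_n-\zeta\dv\uu_n)(T_n-r)\to0\qquad\text{for all }\psi\in C_c^\infty(Q).
\]
\end{lem}

\begin{proof}
Let $w_n=\Delta^{-1}(T_n-r)$ be the Newtonian potential. Put $\bfi_n=\psi\nabla w_n$ and
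$\ZZ_n=(\pt+\uu_n\cdot\nabla)\bfi_n$. The Calder\'on--Zygmund inequality and the equations for
$T_n$ and $r$ give the following bounds. In (II), $\nabla^2w_n$ is bounded in
$L^\infty(L^\Gamma)\cap L^{\Gamma+1}(Q)$ and $\pt\nabla w_n$ in $L^2(Q)$. In (III), $\nabla^2w_n$
is bounded in $L^\infty(L^\ell)$ for all $\ell<\infty$ and $\pt\nabla w_n$ in $L^2(L^6)$. In both
cases $\ZZ_n$ is bounded in $L^2(L^{q'})$, and $\nabla w_n\to0$ uniformly on $Q$ by the
Aubin--Lions--Simon lemma.

Test \eqref{M} with $\bfi_n$. The terms containing $\ep_n$ or an undifferentiated $\nabla w_n$ tend
to zero, so
\begin{equation}\label{tested}
\int_Q\psi\big(p_n(T_n-r)-\St_n:\nabla^2w_n\big)=-\int_Q\ro_n\uu_n\cdot\ZZ_n+o(1).
\end{equation}
For a fixed smooth field $\vv$,
\[
\int_Q\ro_n\vv\cdot\ZZ_n=\int_Q\ro_n(\pt+\uu_n\cdot\nabla)(\vv\cdot\bfi_n)
-\int_Q\ro_n\bfi_n\cdot(\pt+\uu_n\cdot\nabla)\vv\to0.
\]
Indeed, by \eqref{C} the first integral on the right is $O(\sqrt{\ep_n})$ in (II) and zero in
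(III), and in the second $\bfi_n\to0$ uniformly. By \eqref{uconv},
\[
\limsup_{n\to\infty}\Big|\int_Q\ro_n(\uu_n-\vv)\cdot\ZZ_n\Big|\le C\|\uu-\vv\|_{L^2(L^6)},
\]
which is as small as we please. So the right-hand side of \eqref{tested} tends to zero.

For the viscous term write
\[
\St_n:\nabla^2w_n=\Big(\frac43\mu(\te_n)+\eta(\te_n)\Big)(T_n-r)\dv\uu_n+2\mu(\te_n)R_n,
\]
where
\[
R_n=\nabla\uu_n:\nabla^2w_n-\dv\uu_n\,\Delta w_n
=\dv\big((\nabla w_n\cdot\nabla)\uu_n-\dv\uu_n\,\nabla w_n\big).
\]
The first expression shows that $R_n$ is bounded in $L^{4/3}(Q)$. The second shows that
$R_n\weak0$. Since $\mu(\te_n)$ and $\eta(\te_n)$ converge strongly in $L^4(Q)$, the lemma follows.
\end{proof}

\subsection{Strong convergence of density}

Let $X$ and $Y$ be the weak limits of $(T_n^\gamma-r^\gamma)(T_n-r)$ and $(T_n-r)\dv\uu_n$. By
\eqref{teconv} and $T_n\weak r$, Lemma~\ref{flux} remains true with $p_n$ replaced by
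$p_\delta(\ro_n,\te)-p_\delta(r,\te)$. The pressure increases with the density, and
$\ro_n>T_n\ge r$ wherever $\ro_n\ne T_n$. Therefore
\[
\big(p_\delta(\ro_n,\te)-p_\delta(r,\te)\big)(T_n-r)\ge(T_n^\gamma-r^\gamma)(T_n-r)
\ge|T_n-r|^{\gamma+1},
\]
and so $0\le X\le\zeta Y$ a.e.

Moreover, $\int_QT_n\dv\uu_n\le0$. In (II) this is \eqref{I}. In (III) the integral vanishes, as we
see by integrating \eqref{ren} with $b(z)=z\int_1^z\min\{y,k\}y^{-2}\,\mathrm dy$. Hence
\begin{equation}\label{defI}
I:=\int_Q\frac X\zeta\le\int_QY\le-\int_Qr\dv\uu,\qquad
\limsup_{n\to\infty}\|T_n-r\|_{L^1(Q)}\le CI^{1/(\gamma+1)},
\end{equation}
the second bound being H\"older's inequality. Constants in this subsection do not depend on $k$.

In (II) we have $h=0$. Renormalizing \eqref{req} with $z\ln z$ gives $\int_Qr\dv\uu=0$. Thus $I=0$
and $\ro_n\to\ro$ in $L^1(Q)$.

In (III), let $\chi$ be the weak limit of $1_{\{\ro_n\ge k\}}$, and put $y=r/k$. We have $T_n=k$ on
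$\{\ro_n\ge k\}$, and $\dv\uu_n$ is bounded in $L^2(Q)$. It follows that
\[
\chi\le y\le1,\qquad k^{\gamma+1}\chi(1-y)^2\le X,\qquad
\Big|\int_Qh\varphi\Big|\le Ck\Big(\int_Q\chi\varphi^2\Big)^{1/2}
\quad\text{for }\varphi\in L^\infty(Q).
\]
Renormalize \eqref{req} with $b(0)=0$ and $b'(z)=\ln\frac{z+\alpha}{k+\alpha}$, and integrate over
$Q$. We have $|b'(r)|\le|\ln y|$, and $rb'(r)-b(r)\to r$ uniformly as $\alpha\to0^+$. Thus
\[
\Big|\int_Qr\dv\uu\Big|\le Ck\Big(\int_{\{y>0\}}\chi\ln^2y\Big)^{1/2}.
\]
Since $\ln^2y\le Cy^{-1/5}(1-y)^{8/5}$ on $(0,1]$ and $\chi\le y$,
\[
\chi\ln^2y\le C\big(\chi(1-y)^2\big)^{4/5}\le C\big(k^{-\gamma-1}X\big)^{4/5}.
\]
Finally, $\int_QX^{4/5}\le I^{4/5}(\int_Q\zeta^4)^{1/5}$, and $\zeta\in L^4(Q)$. Inserting these
bounds into \eqref{defI} gives
\begin{equation}\label{key}
I\le Ck^{(3-2\gamma)/5}I^{2/5}.
\end{equation}
As $I$ is finite and $\gamma>\frac32$, we conclude that $I\to0$ as $k\to\infty$. Also
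$\|\ro_n-T_n\|_{L^1(Q)}+\|\ro-r\|_{L^1(Q)}\le Ck^{1-\gamma}$. Along a subsequence chosen
diagonally in $k$, \eqref{defI} therefore gives $\ro_n\to\ro$ in $L^1(Q)$.

\subsection{Limit in the equations}

We may now assume in all three cases that $\ro_n\to\ro$ a.e. The bound on
$\int_Q\pi(\ro_n)\ro_n^\omega$ and \eqref{teconv} show that the pressures and internal energies
converge in $L^1(Q)$, with $\delta_n\ro_n^\Gamma\to0$ in (III). The stresses converge weakly by
\eqref{teconv}.

\emph{Transport terms.} By \eqref{uconv} and dominated convergence in time, $\ro_n\uu_n\to\ro\uu$ in
$L^2(L^q)$. Then also $\JJ_n\to\JJ$ in $L^2(L^q)$. This needs proof only in (I), where we test the
difference of the equations \eqref{C} with $\ro_n-\ro$ and get
\[
\ep\|\nabla(\ro_n-\ro)\|_{L^2(Q)}\le\|\ro_n\uu_n-\ro\uu\|_{L^2(Q)}.
\]
The sequences $\ro_n$, $\ro_n\ln\ro_n$ and $\te_n^3$ converge strongly in $L^2(L^{6/5})$. The
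sequences $\uu_n$ and $\ln\te_n$ converge weakly in $L^2(L^6)$ to $\uu$ and $\ln\te$. This
identifies the kinetic energy, the entropy and all convective terms. In (I) and (II),
$\ro_n\to\ro$ in $L^4(Q)$, which handles $\ro\dv\uu$ in \eqref{S} and preserves \eqref{I}. In
(III), \eqref{ren} passes to the limit because $\ro_n\to\ro$ a.e.

\emph{Entropy production and heat flux.} We have $\sigma_0=|\mathbf V|^2$, where
\[
\mathbf V=\Big(\sqrt{\mu/(2\te)}\,\mathbb D,\ \sqrt{\eta/\te}\,\dv\uu,\ \sqrt\kappa\,\nabla\ln\te\Big).
\]
The sequence $\mathbf V_n$ is bounded in $L^2(Q)$, and its coefficients converge a.e. By Egorov's
theorem $\mathbf V_n\weak\mathbf V$, so $\int_Q\sigma_0\psi$ is lower semicontinuous for
$\psi\ge0$. Since $\sqrt{\kappa(\te_n)}$ converges in $L^2(Q)$, the flux $\kappa\nabla\ln\te$ also
passes to the limit.

\emph{Boundary terms.} By \eqref{teconv}, $d$ and $d\te$ converge in $L^1(\partial Q)$. So does
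$d\Theta$ on each set $\{\Theta_0\le j\}$. By \eqref{trace}, its integral over the complement is at
most a constant times the norm of $\Theta_01_{\{\Theta_0>j\}}$, taken in $L^2$ under \eqref{R} and
in $L^1$ under \eqref{N}. This tends to zero as $j\to\infty$. The remaining term $d\Theta/\te$ has
the sign required by Fatou's lemma.

Thus the limit has mass $M_0$ and satisfies the continuity and momentum equations, the entropy
inequality and the energy equality. It inherits the required regularity from the uniform bounds.
This proves Proposition~\ref{limit} and Theorem~\ref{main}.\qed

\section*{Appendix -- integrability of the outer temperature in the case of radiation}

\begin{prop}
Let $\gamma\ge6$ and $0\in\partial\Omega$, and let $d$ satisfy the bounds in \eqref{R}. For
\[
\Theta_0=1+|x|^{-2}\big|\ln|x|\big|^{-3/2}1_{\{|x|<1/2\}}\in L^1(\partial\Omega)
\]
there is no time-periodic variational entropy solution.
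\end{prop}

\begin{proof}
Suppose there is one. We show that more entropy enters near the origin than can be carried away.
The function $g(t)=1+\|\uu\|_{H^1}^2+\|\te^{3/2}\|_{H^1}^2+\|\ln\te\|_{H^1}^2$ is integrable. For
small $r>0$ put
\[
R=r^{9/10},\qquad\Lambda=\ln(R/r),\qquad\psi(x)=\min\{1,\Lambda^{-1}\ln_+(R/|x|)\}^3.
\]
Constants may now depend on the solution, but not on $r$ or $t$. We have
\[
\|\nabla\psi\|_3\ls\Lambda^{-2/3},\quad|\nabla\psi|\ls\frac{\psi^{3/5}}r,\quad
\int_{\partial\Omega}d\psi\ls Rg,\quad
\int_{\partial\Omega}\frac{d\Theta_0}\te\psi\gtrsim\int_{\partial\Omega}\Theta_0\psi\gtrsim\Lambda^{-1/2}.
\]
Let $y=\int_\Omega\ro s\psi$, $Y=\int_\Omega\te^3\psi$ and $z=1+|y|/R^2$. H\"older's inequality
gives $Y\ls R^2g$ and $|y-\frac{4a}3Y|\ls R^2g^{1/2}$. Hence $z\ls g$ and $Y\ls R^2zg^{1/2}$.

Apart from $\frac{4a}3\te^3\uu$, the entropy flux in \eqref{went} has $L^{3/2}(\Omega)$ norm
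$\ls g$. For that term we use $\|\te\|_{36/7}\le\|\te\|_4^{3/5}\|\te\|_9^{2/5}\ls g^{2/15}$:
\[
\int_\Omega\te^3|\uu||\nabla\psi|\ls r^{-1}Y^{3/5}\|\te\|_{36/7}^{6/5}\|\uu\|_6
\ls r^{2/25}z^{3/5}g^{24/25}.
\]
By \eqref{went}, $y$ has bounded variation, and in the sense of measures
\[
y'\ge c\Lambda^{-1/2}-C\Lambda^{-2/3}z^{3/5}g.
\]
Apply the chain rule to the increasing function of $y$ whose derivative is $z^{-3/5}$, and
integrate over $S^1$. The singular part of $y'$ is non-negative, so
\[
\Lambda^{-1/2}\int_{S^1}g^{-3/5}\ls\Lambda^{-2/3}\int_{S^1}g.
\]
This fails as $r\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} \v S. Axmann, M. Pokorn\'y, \emph{Time-periodic solutions to the full
Navier--Stokes--Fourier system with radiation on the boundary}, J. Math. Anal. Appl. 428 (2015),
414--444; arXiv:1404.1624.

\bibitem{CMZ} N. Chaudhuri, P. B. Mucha, E. Zatorska, \emph{A new construction of weak solutions
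to compressible Navier--Stokes equations}, arXiv:2211.12189.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory
and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{Fe} E. Feireisl, \emph{On compactness of solutions to the compressible isentropic
Navier--Stokes equations when the density is not square integrable}, Comment. Math. Univ. Carolin.
42 (2001), 83--98.

\bibitem{FGS} E. Feireisl, P. Gwiazda, A. \'Swierczewska-Gwiazda, \emph{Time periodic motion of
temperature driven compressible fluids}, Math. Ann. 387 (2023), 1603--1627.

\bibitem{FMNP} E. Feireisl, P. B. Mucha, A. Novotn\'y, M. Pokorn\'y, \emph{Time-periodic solutions
to the full Navier--Stokes--Fourier system}, Arch. Ration. Mech. Anal. 204 (2012), 745--786.

\bibitem{FN} E. Feireisl, A. Novotn\'y, \emph{Singular Limits in Thermodynamics of Viscous
Fluids}, Birkh\"auser, Basel, 2009.

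\bibitem{FV} E. Feireisl, A. Vasseur, \emph{New perspectives in fluid dynamics: mathematical
analysis of a model proposed by Howard Brenner}, in: New Directions in Mathematical Fluid
Mechanics, Birkh\"auser, Basel, 2010, 153--179.

\bibitem{GHH} M. Gei\ss ert, H. Heck, M. Hieber, \emph{On the equation $\dv u=g$ and Bogovskii's
operator in Sobolev spaces of negative order}, Oper. Theory Adv. Appl. 168 (2006), 113--121.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible
Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu, P. Zhang, \emph{Compactness from fractional momentum bounds and weak solutions
of the compressible Navier--Stokes equations}, arXiv:2611.27830.

\end{thebibliography}

\end{document}
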